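\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Or}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent{\it\underline{#1}}.}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Removing singularities of the 3D Navier--Stokes equations by generic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which Navier--Stokes singularities survive a generic small perturbation. Among the forces in $L^q_tH^k_x$ that cause blow-up at a given time, a generic one causes exactly one singular point. No self-similarity or blow-up rate is assumed. A generic singular suitable weak solution has at most one singular point at every time. For the unforced equations with generic smooth data, asymptotically discretely self-similar blow-up can occur only at one point, and only with a linearly stable profile. This holds for every scaling factor and every amplitude.

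\noindent{\bf Keywords:} Navier--Stokes equations, singular set, generic regularity, discretely self-similar singularities
\end{abstract}

\section{Introduction}

We study the Cauchy problem in $\R^3\times(0,\infty)$
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\Delta u=-\nabla\pi+f,\qquad \nabla\cdot u=0,\qquad u(0)=u_0 .
\end{equation}
For $f=0$ the equations are invariant under $u\mapsto u_\kappa$, where $u_\kappa(x,t)=\kappa u(\kappa x,\kappa^2t)$. Leray \cite{Ler} proposed to look for singularities among the solutions $v$ on $\R^3\times(-\infty,0)$ that satisfy $v_\kappa=v$ for all $\kappa>0$. Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS} and Tsai \cite{Tsai} ruled these out. If $v_\lambda=v$ for one $\lambda>1$, then $v$ is called discretely self-similar, or $\lambda$-DSS. Chae and Wolf \cite{CW} proved that a smooth $\lambda$-DSS solution in $C((-\infty,0);L^p)$, $3\le p<\infty$, has at most one singular point and obeys
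\begin{equation}\label{CWb}
|v(x,t)|\le\frac{C_*}{|x|+\sqrt{-t}} .
\end{equation}
They also proved that $v=0$ if $\lambda<\lambda_*(C_*)$. Pineau and Vicol \cite{PV} made this quantitative and treated rotated self-similar solutions with small or large angular speed. Their thresholds also depend on $C_*$.

In 2026 the situation changed. Blow-up with a smooth force was constructed in \cite{OAI}; see also \cite{LR2}. Alp\"oge and Buckmaster announced a computer-assisted construction of an unforced DSS singularity, which awaits verification; see \cite{NGS}. If it is confirmed, DSS singularities cannot all be excluded. The question then becomes which singularities can be removed by perturbing the data, and what the remaining ones look like.

Little is known about this. By Caffarelli, Kohn and Nirenberg \cite{CKN}, the singular set has zero one-dimensional parabolic Hausdorff measure. This has been improved only by logarithms \cite{LR1}, and for the Navier--Stokes inequality the dimension can be arbitrarily close to one \cite{Sch}. Finiteness of the singular set is known under critical bounds such as $u\in L^\infty_tL^{3,\infty}_x$ \cite{CWY}. The forces with regular solutions are dense in certain weak, supercritical topologies \cite{Fur,SvW}; the density of forces producing blow-up is studied in \cite{CCN}. We know of no generic improvement of \cite{CKN} in a subcritical topology. Our first aim is to give one, reducing the singular set to a single point. Our second aim is to remove, for generic data and without force, all DSS singularities except the linearly stable ones.

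\medskip
The subscript $\sigma$ denotes divergence-free fields, $\PP$ is the Leray projection, and $Q(z,r)=B(x,r)\times(t-r^2,t)$ for $z=(x,t)$. A set is \emph{residual} if it contains a countable intersection of open dense sets. We fix an integer $k\ge2$ and a number $\frac52<q<\infty$, both as large as we like, and put
\[
X=L^q(0,\infty;H^k_\sigma(\R^3)).
\]
Let $u_0\in H^k_\sigma$. For $f\in X$ there is a unique maximal strong solution $u\in C([0,T(f));H^k_\sigma)$. If $T(f)<\infty$, let $S(f)$ be the set of $x$ such that $u$ is unbounded in $Q((x,T(f)),r)$ for all small $r$. This set is nonempty and compact.

Our first main result extends the one-point property from DSS singularities to generic ones.

\begin{thm}\label{T1}
Let $u_0\in H^k_\sigma$.
\begin{itemize}
\item[(i)] For every $T>0$ the set $\mathcal B_T=\{f\in X:T(f)=T\}$ is a $G_\delta$ subset of $X$, hence completely metrizable. For all $f$ in a residual subset of $\mathcal B_T$, the set $S(f)$ is a single point.
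\item[(ii)] Let $\Lambda:(0,\infty)\to(0,\infty)$ be any nonincreasing function. For all $f$ in a residual subset of $X$ the following holds. If $T(f)<\infty$ and
\begin{equation}\label{rate}
\sup_{0<t<T(f)}\frac{\|u(t)\|_\infty}{\Lambda(T(f)-t)}<\infty,
\end{equation}
then $S(f)$ is a single point.
\end{itemize}
\end{thm}

\begin{rem}
By \cite{OAI,LR2} there is a compactly supported solution which starts from rest, has a force in $C_c^\infty$, and blows up in finite time. Any $u_0$ can be brought to rest quickly by a force in $X$, so rescaling gives $\mathcal B_T\ne\emptyset$. Two disjoint copies of this solution give two singular points. Thus ``generic'' cannot be replaced by ``all'' in (i). Our proofs do not use these constructions.

In (ii) countably many $\Lambda$ can be treated at once. One residual set therefore covers Type I blow-up with any constant, and Type II blow-up at any power or iterated exponential rate.
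\end{rem}

Next we go past the first singular time. Let $\W(f)$ be the set of \emph{suitable weak solutions} of \eqref{NS}. These are distributional solutions which belong to $L^\infty_tL^2_x\cap L^2_tH^1_x$ on bounded time intervals, attain $u_0$ strongly in $L^2$, have the pressure $\pi=R_iR_j(u_iu_j)$, and satisfy in the sense of distributions
\begin{equation}\label{LEI}
(\partial_t-\Delta)\tfrac12|u|^2+\nabla\cdot\big((\tfrac12|u|^2+\pi)u\big)+|\nabla u|^2\le f\cdot u .
\end{equation}
The set $\W(f)$ is nonempty, and its elements agree with the strong solution for $t<T(f)$. The \emph{singular set} $\Sigma(u)$ consists of the space-time points in no neighborhood of which $u$ is essentially bounded.

\begin{thm}\label{T2}
Let $u_0\in H^k_\sigma$ and $T>0$. The set
\[
\mathcal G_T=\{(f,u):\ f\in X,\ u\in\W(f),\ \Sigma(u)\cap\{t\le T\}\ne\emptyset\}
\]
is closed in $X\times L^3_{\rm loc}([0,\infty);L^3(\R^3))$. For all $(f,u)$ in a residual subset of $\mathcal G_T$, the solution $u$ has at most one singular point at each time $t\in(0,\infty)$.
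\end{thm}

We now take $f=0$ and perturb only the initial data. Let $Y=L^\infty_\sigma(\R^3)$, with norm $\|\cdot\|$, and let $Y_0$ be the subspace of continuous fields vanishing at infinity. A \emph{profile} is a nonzero mild solution $v\in C((-\infty,0);Y_0)$ which is $\lambda$-DSS for some $\lambda>1$. Nonzero smooth DSS solutions with \eqref{CWb} are profiles (cf.\ \cite{KNSS}). Put $\Or(v)=\{v_\kappa:\kappa>0\}$.

Let $\Phi^b(t,t')$ be the propagator on $Y$ of the linear equation
\begin{equation}\label{lin}
\partial_tw-\Delta w+\PP\nabla\cdot(b\otimes w+w\otimes b)=0,
\end{equation}
and set
\[
M^v_Rw=R^{-1}\big(\Phi^v(-R^{-2},-1)w\big)(\cdot/R),\qquad R\ge1 .
\]
Then $M^v_\lambda$ is the Floquet operator of $v$. Its spectrum outside the closed unit disc consists of finitely many eigenvalues, whose total algebraic multiplicity we call the \emph{index} $d(v)$. Translations in space and time contribute the eigenvalues $\lambda,\lambda,\lambda,\lambda^2$, so $d(v)\ge4$. We call $v$ \emph{linearly stable} if $d(v)=4$.

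\begin{defin}
A strong solution on $[0,T)$ has \emph{asymptotically DSS blow-up} at distinct points $x_1,\dots,x_N$, with profiles $v^1,\dots,v^N$, if
\begin{equation}\label{D}
D(\rho):=\min_{V^j\in\Or(v^j)}\Big\|\rho\,u(\rho\,\cdot,T-\rho^2)-\sum_{j=1}^NV^j\Big(\cdot-\frac{x_j}\rho,-1\Big)\Big\|
\end{equation}
tends to zero as $\rho\to0$. The profiles may have different scaling factors.
\end{defin}

\begin{thm}\label{T3}
Let $f=0$, and let $\mathcal H$ be $H^k_\sigma$ or the space of divergence-free Schwartz fields. For all $u_0$ in a residual subset of $\mathcal H$ the following holds. If the solution has asymptotically DSS blow-up, then $N=1$ and the profile is linearly stable.
\end{thm}

\begin{rem}
One residual set serves for all profiles, whatever $\lambda$ and $C_*$ are. No rate of convergence and no nondegeneracy is assumed. Rotated self-similar solutions are DSS, so they are included for every angular speed. Suppose that $|u(x,t)|\le C(\sqrt{T-t}+\min_j|x-x_j|)^{-1}$. Then it is enough that the rescaled solution converges locally uniformly near each $x_j$, as in the local scenario of \cite{CW}.
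\end{rem}

\begin{rem}
We do not decide whether profiles, or linearly stable profiles, exist. We cannot drop \eqref{rate} from Theorem \ref{T1}(ii), because $T(f)$ is only known to be lower semicontinuous. The perturbations in Theorems \ref{T1} and \ref{T2} need not be smooth in time, and we do not obtain these two theorems with $f=0$.
\end{rem}

Theorems \ref{T1} and \ref{T2} rest on one observation. The singular set is totally disconnected, and a small change of the force moves each of its pieces in time, independently and exactly. Theorem \ref{T3} rests on a count. A collection of $N$ profiles has at least $4N$ expanding directions, while the blow-up points and their common time provide only $3N+1$ parameters.

Generic one-point blow-up is known for the one-dimensional semilinear heat equation \cite{HV}. Perturbing away unstable self-similar singularities is the program of Colding and Minicozzi \cite{CM} for mean curvature flow; compare \cite{FRS} for free boundaries. Lemma \ref{L1} adapts \cite{RS}, and the cone method of Section 4 is standard in dynamical systems.

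\section{Moving singular points in time -- Proof of Theorem \ref{T1}}

\step{1. Partial regularity}
We use two results of \cite{CKN}, valid for $u\in\W(f)$ since $f\in L^q(\R^3\times(0,\infty))$ and $q>\frac52$. First, there is $\varepsilon_0>0$ such that
\begin{equation}\label{eps}
r^{-2}\int_{Q(z,r)}\big(|u|^3+|\pi|^{3/2}\big)+r^{3q-5}\int_{Q(z,r)}|f|^q<\varepsilon_0
\end{equation}
implies $|u|\le C/r$ in $Q(z,r/2)$. Second, $\Sigma(u)$ has zero one-dimensional parabolic Hausdorff measure.

\begin{lem}\label{L1}
Let $f_n\to f$ in $X$ and $u_n\in\W(f_n)$. A subsequence converges to some $u\in\W(f)$ in $L^3(\R^3\times(0,T))$ for every $T$. Along it, any points $z_n\in\Sigma(u_n)$ with bounded times have a subsequence converging to a point of $\Sigma(u)$.

Moreover, for each $u\in\W(f)$ the sets $\Sigma(u)\cap\{t\le T\}$ are compact. The first singular time is $T(f)$, and the singular points at that time are those of $S(f)$.
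\end{lem}

{\bf Proof.} The energy inequality and the Aubin--Lions lemma give a subsequence converging in $L^2_{\rm loc}$. Let $\eta_R$ be a standard cutoff which vanishes on $B(0,R)$ and equals $1$ outside $B(0,2R)$. By \eqref{LEI}, for $R\ge1$ and a.e.\ $t<T$,
\[
\|\eta_Ru_n(t)\|_2^2\le\|\eta_Ru_0\|_2^2+C_T\big(R^{-1}+\|\eta_Rf_n\|_{L^1(0,T;L^2)}\big).
\]
The right side tends to zero as $R\to\infty$, uniformly in $n$. Since $u_n$ is bounded in $L^{10/3}$, we get $u_n\to u$ in $L^3$ and $\pi_n\to\pi$ in $L^{3/2}$ on $\R^3\times(0,T)$. Passing to the limit in the equation and the energy inequalities gives $u\in\W(f)$.

By local existence the $u_n$ are uniformly bounded near $t=0$. By the global convergence and \eqref{eps}, they are also uniformly bounded for large $|x|$ and $t\le T$.

Suppose that $u$ is bounded in some $Q(z,r_0)$, $z=(x,t)$. In $Q(z,r_0/2)$ the pressure is the sum of a bounded function and a function in $L^\infty_tL^6_x$. Hence \eqref{eps} holds at $z$ for some small $r$. It persists at $(x,t+\tau)$ for small $\tau\in(0,r^2/4)$, both for $u$ and for $u_n$ with $n$ large. So all these solutions are bounded in a fixed full neighborhood of $z$. This proves the assertion about $z_n$.

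Applied to a constant sequence, the same arguments give the last assertions, because a bounded strong solution can be continued. \hfill$\blacksquare$

\medskip
Call $K\subset\Sigma(u)$ a \emph{cluster} if it is compact and relatively open in $\Sigma(u)$. The set $\Sigma(u)$ has zero length in $\R^4$. Thus each of its points is the center of arbitrarily small Euclidean balls whose boundaries miss $\Sigma(u)$. Differences of clusters are clusters. Consequently:
\begin{equation}\label{cover}
\parbox{0.82\textwidth}{Every compact subset of $\Sigma(u)$ is covered by finitely many disjoint clusters of arbitrarily small diameter, each of which meets it.}
\end{equation}

\step{2. Shifting clusters}

\begin{lem}\label{L2}
Let $u\in\W(f)$, and let $K_1,\dots,K_J$ be disjoint clusters. For every small $\delta=(\delta_1,\dots,\delta_J)\in\R^J$ there are $\tilde f\in X$ and $\tilde u\in\W(\tilde f)$ with
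\begin{equation}\label{shift}
\Sigma(\tilde u)=\Big(\Sigma(u)\setminus\bigcup_iK_i\Big)\cup\bigcup_i\big(K_i+(0,\delta_i)\big).
\end{equation}
As $\delta\to0$, we have $\tilde f\to f$ in $X$ and $\tilde u-u\to0$ in $L^3(\R^3\times(0,\infty))$.
\end{lem}

{\bf Proof.} Choose $\chi_i\in C_c^\infty(\R^3\times(0,\infty))$ with disjoint supports, such that $\chi_i=1$ near $K_i$ and $\supp\chi_i\cap\Sigma(u)=K_i$. The modification below is made in each support separately, so we may take $J=1$ and drop the index.

Let $\psi=(-\Delta)^{-1}\curl u\in L^\infty_tL^6_x$, so that $\curl\psi=u$. Write $h^\delta(x,t)=h(x,t-\delta)$ for any function $h$. Define
\begin{gather*}
\tilde u=u+\curl\big(\chi(\psi^\delta-\psi)\big),\qquad \tilde\pi=\pi+\chi(\pi^\delta-\pi),\\
g=\partial_t\tilde u+\nabla\cdot(\tilde u\otimes\tilde u)-\Delta\tilde u+\nabla\tilde\pi .
\end{gather*}
Then $\tilde u$ is divergence free, lies in the energy class, and equals $u$ near $t=0$. Also $\tilde u-u\to0$ in $L^3$.

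We cover space-time by three open sets. Let $G_0$ be the complement of $\supp\chi$ and $G_1$ the interior of $\{\chi=1\}$. The compact set $\supp\chi\setminus G_1$ misses $\Sigma(u)$. Let $G_2$ be a neighborhood of it whose closure is a compact subset of the regular set in $\{t>0\}$.

On $G_0$ we have $(\tilde u,\tilde\pi,g)=(u,\pi,f)$. On $G_1$ we have $(\tilde u,\tilde\pi,g)=(u^\delta,\pi^\delta,f^\delta)$, and $f^\delta\to f$ in $L^q_tH^k_x$ there. On $G_2$ we use Lemma \ref{LA} of the appendix and the continuity of translations in $L^q_t$. They show that, locally in $G_2$,
\begin{gather*}
\tilde u-u\to0\ \text{ in }L^q_tH^{k+2}_x,\qquad \partial_t(\tilde u-u)\to0\ \text{ in }L^q_tH^k_x,\\
\tilde\pi-\pi\to0\ \text{ in }L^q_tH^{k+1}_x,
\end{gather*}
while $\tilde u$ stays bounded in $L^\infty_tH^{k+1}_x$. As $H^{k+1}$ is an algebra, $g\to f$ in $L^q_tH^k_x$ locally in $G_2$. Since $g-f$ is supported in $\supp\chi$, we conclude that $g-f\to0$ in $L^q(0,\infty;H^k)$.

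The triple $(\tilde u,\tilde\pi,g)$ satisfies \eqref{LEI} on $G_0$ and $G_1$. On $G_2$ it satisfies \eqref{LEI} with equality, by the regularity just stated. Hence \eqref{LEI} holds everywhere.

Put $\tilde f=\PP g$. Then $\tilde f\to f$ in $X$, and $g=\tilde f+\nabla\varphi$ with $\varphi\in L^q_tL^6_x$. Both the equation and \eqref{LEI} hold for $(\tilde u,\tilde\pi-\varphi,\tilde f)$. For a.e.\ $t$ the function $\tilde\pi-\varphi-R_iR_j(\tilde u_i\tilde u_j)$ is harmonic and belongs to $L^{5/3}+L^6$, so it vanishes. Thus $\tilde u\in\W(\tilde f)$.

Finally, $\tilde u$ is regular in $G_2$. For small $\delta$, the shifted set $\Sigma(u)+(0,\delta)$ meets $G_1$ exactly in $K+(0,\delta)$. This gives \eqref{shift}. \hfill$\blacksquare$

\step{3. Proof of (i)}
By Lemma \ref{L1} the function $f\mapsto T(f)$ is lower semicontinuous. Hence
\[
\mathcal B_T=\{T(f)\le T\}\cap\bigcap_n\{T(f)>T-1/n\}
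\]
is a $G_\delta$ set. By the same lemma, $U_n=\{f\in\mathcal B_T:\diam S(f)<1/n\}$ is open in $\mathcal B_T$.

To see that $U_n$ is dense, take $f\in\mathcal B_T$ and $u\in\W(f)$. By \eqref{cover}, cover $\Sigma(u)\cap\{t=T\}$ by disjoint clusters $K_1,\dots,K_J$ of diameter less than $1/n$, each meeting $\{t=T\}$. Apply Lemma \ref{L2} with $\delta_1=0$ and small $\delta_2,\dots,\delta_J>0$. The first singular time of $\tilde u$ is still $T$, and all singular points at this time lie in $K_1$. So $\tilde f\in U_n$. On $\bigcap_nU_n$ the set $S(f)$ is a single point.

\step{4. Proof of (ii)}
Let $E_n$ be the set of $f\in X$ such that
\[
T(f)\le n,\qquad \diam S(f)\ge1/n,\qquad \|u(t)\|_\infty\le n\Lambda(T(f)-t)\ \text{ for }t<T(f).
\]
It suffices to show that $E_n$ is nowhere dense.

We claim that every $f\in\overline{E_n}$ has $T(f)<\infty$ and $\diam S(f)\ge1/n$. Take $f_j\in E_n$ with $f_j\to f$ and $T(f_j)\to T_\infty$, and take $u_j\in\W(f_j)$ converging to $u$ as in Lemma \ref{L1}. For each $\tau>0$ the rate bound gives $|u|\le n\Lambda(\tau/2)$ for $t<T_\infty-\tau$. So $T(f)\ge T_\infty$. By Lemma \ref{L1}, $u$ has two singular points at time $T_\infty$ at distance at least $1/n$. The claim follows.

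Now let $f\in E_n$ and $u\in\W(f)$. Choose a cluster $K$ of diameter less than $1/n$ which meets $\{t=T(f)\}$, and shift it by a small $\delta<0$. Then $T(\tilde f)=T(f)+\delta$ and $\diam S(\tilde f)<1/n$. Thus $\tilde f\notin\overline{E_n}$, although $\tilde f$ is arbitrarily close to $f$. Hence $\overline{E_n}$ has empty interior. \hfill$\blacksquare$

\section{Proof of Theorem \ref{T2}}

\step{1. Differences of singular times}
Let $u\in\W(f)$, and let $I$ be the compact set of its singular times up to some $T_1$. We claim that
\begin{equation}\label{diff}
I-I\ \text{ has Lebesgue measure zero.}
\end{equation}
This is a borderline consequence of Leray's lower bound, which is known to give $I$ box dimension at most $\frac12$; see \cite{Ler,RoS}.

Put $e(t)=1+\|\nabla u(t)\|_2^2+\|f\|^2_{L^2(0,T_1+1;L^2)}$, so that $e\in L^1(0,T_1+1)$. By \eqref{LEI} the global energy inequality holds from a.e.\ initial time $t$. For such $t$, the solution $u$ agrees with the strong solution issued from $u(t)$. That solution exists for a time at least $c\,e(t)^{-2}$ and is bounded away from its initial time. Hence $e(t)\ge c(t_*-t)^{-1/2}$ for $t_*\in I$ and a.e.\ $t<t_*$. In particular
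\[
\int_{t_*-\varepsilon}^{t_*}e(t)\,dt\ge c\sqrt\varepsilon\qquad\text{for }t_*\in I\text{ and small }\varepsilon .
\]
Let $\nu(\varepsilon)$ be the number of points in a maximal $\varepsilon$-separated subset of $I$. Summing over these points, we find
\[
c\,\nu(\varepsilon)\sqrt\varepsilon\le\int_{\{\operatorname{dist}(t,I)\le\varepsilon\}}e(t)\,dt .
\]
The right side tends to zero, since $I$ is a compact null set. As $I-I$ is covered by $\nu(\varepsilon)^2$ intervals of length $4\varepsilon$, we obtain \eqref{diff}.

\step{2. Category argument}
Lemma \ref{L1} shows that $\mathcal G_T$ is closed. For integers $n\ge T$, let $U_n$ be the set of $(f,u)\in\mathcal G_T$ such that any two singular points with the same time $t\le n$ are at distance less than $1/n$. By Lemma \ref{L1}, $U_n$ is open in $\mathcal G_T$.

Let $(f,u)\in\mathcal G_T$. Cover $\Sigma(u)\cap\{t\le n+1\}$ by clusters $K_1,\dots,K_J$ as in \eqref{cover}, of diameter less than $1/n$. Take $T_1=n+2$ in step 1. By \eqref{diff} there are arbitrarily small $\delta_1,\dots,\delta_J<0$ with
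\[
\delta_i-\delta_j\notin I-I\qquad\text{for all }i\ne j .
\]
Let $(\tilde f,\tilde u)$ be given by Lemma \ref{L2}. It belongs to $\mathcal G_T$, because the shifts are negative. No two of the sets $K_i+(0,\delta_i)$ meet the same time slice, and the rest of $\Sigma(\tilde u)$ lies in $\{t>n+1\}$. So $(\tilde f,\tilde u)\in U_n$, and $U_n$ is dense. Every element of $\bigcap_nU_n$ has the asserted property. \hfill$\blacksquare$

\section{Removing unstable DSS singularities -- Proof of Theorem \ref{T3}}

The kernel of $e^{t\Delta}\PP\nabla\cdot$ has $L^1$ norm at most $Ct^{-1/2}$, and its gradient has $L^1$ norm at most $Ct^{-1}$. Thus bounded mild solutions of \eqref{NS} and \eqref{lin} are unique, and are H\"older continuous after the initial time; see \cite{KNSS}. With dominated convergence this gives the following fact.

\begin{itemize}
\item[(C)] Uniformly bounded mild solutions whose initial values converge weakly-$*$ converge locally uniformly, after the initial time, to the solution with the limiting initial value. For \eqref{lin} the coefficients may also vary, provided that they converge boundedly a.e.
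\end{itemize}

\step{1. Floquet theory}
Let $v$ be a profile. By uniqueness and discrete self-similarity, an element of $\Or(v)$ is determined by its value at $t=-1$, and this value is nonzero. So $\Or(v)$ is a compact metric space with distance $\|V(-1)-V'(-1)\|$. The function $\sup_{t<0}\sqrt{-t}\,\|V(t)-V'(t)\|$ is a maximum over one period. It is therefore continuous on $\Or(v)^2$, and it vanishes on the diagonal. Hence for each $\varepsilon>0$ there is $\varepsilon'>0$ such that, for $V,V'\in\Or(v)$,
\begin{equation}\label{equi}
\|V(-1)-V'(-1)\|\le\varepsilon'\ \Longrightarrow\ \sup_{t<0}\sqrt{-t}\,\|V(t)-V'(t)\|\le\varepsilon/2 .
\end{equation}

Write $M^v_\lambda=M^0_\lambda+\mathcal K$, where $M^0_\lambda$ is the rescaled heat flow and has norm at most $1/\lambda$. The operator $\mathcal K$ is the Duhamel term. It is compact from $Y$ to $Y_0$, because $v$ vanishes at infinity. By (C) it maps weakly-$*$ convergent sequences to norm convergent ones. So the spectrum of $M^v_\lambda$ in $\{|\mu|>1\}$ consists of finitely many eigenvalues of finite multiplicity. For $r>1$ close to $1$ the corresponding Riesz projection is
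\[
\Pi^v=-\frac1{2\pi i}\oint_{|\mu|=r}(\mu-M^v_\lambda)^{-1}\mathcal K\,(\mu-M^0_\lambda)^{-1}\,d\mu .
\]
Hence $\Pi^v$ has range in $Y_0$, and it too maps weakly-$*$ convergent sequences to norm convergent ones.

The fields $\partial_iv(-1)$ and $\partial_tv(-1)$ are eigenvectors with eigenvalues $\lambda$ and $\lambda^2$. The first three are independent, since $v(-1)\in Y_0\setminus\{0\}$. The last is nonzero, since otherwise $v$ would be constant in time on $[-1,0)$. Thus $d(v)\ge4$.

For $V\in\Or(v)$ we have $M^V_{RR'}=M^{V_{1/R}}_{R'}M^V_R$. It follows that all $M^V_\lambda$ have the same nonzero spectrum, with multiplicities, and that
\begin{equation}\label{comm}
\Pi^{V_{1/R}}M^V_R=M^V_R\,\Pi^V .
\end{equation}
The operators $M^V_\lambda$, and hence $\Pi^V$, depend continuously on $V$ in norm. Factor $M^V_R$ into a power of $M^v_\lambda$ and two incomplete periods. The spectral radius formula then gives $\gamma>0$ and $C_0\ge1$ such that, for all $V\in\Or(v)$, $R\ge1$ and $w\in Y$,
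\begin{equation}\label{dich}
\|M^V_R\Pi^Vw\|\ge C_0^{-1}R^{2\gamma}\|\Pi^Vw\|,\qquad \|M^V_R(I-\Pi^V)w\|\le C_0R^\gamma\|w\| .
\end{equation}

\step{2. Solutions near a sum of profiles}
Until step 5 we fix profiles $v^1,\dots,v^N$ with
\begin{equation}\label{bad}
d:=d(v^1)+\dots+d(v^N)>3N+1,
\end{equation}
and choose $\gamma$ and $C_0$ common to all of them.

For $0<\delta\le1$, let $\A(\delta)$ be the class of mild solutions $u$ on $\R^3\times[-1,0)$, together with centers $x_1,\dots,x_N$, such that
\[
|x_i-x_j|\ge1/\delta\quad(i\ne j),\qquad D(\rho)\le\delta\quad(0<\rho\le1).
\]
Here $D$ is defined by \eqref{D} with $T=0$. These solutions satisfy $\|u(t)\|\le C/\sqrt{-t}$ with a uniform constant. For $R\ge1$ the \emph{zoom} $u\mapsto u_{1/R}$, $x_j\mapsto Rx_j$ preserves $\A(\delta)$.

A \emph{$\delta$-frame} for $u$ is a choice of $V^j\in\Or(v^j)$ with
\[
\Big\|u(-1)-\sum_jV^j(\cdot-x_j,-1)\Big\|\le2\delta .
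\]
Given centers and a frame, we measure the expanding part of $w\in Y$ by
\[
m(w)=\max_j\big\|\Pi^{V^j}[w(x_j+\cdot)]\big\|\le C_1\|w\| .
\]

Suppose that $u_n\in\A(\delta_n)$ with $\delta_n\to0$, and that $\delta_n$-frames converge to $(V^j)$. By (C), locally uniformly on $\R^3\times(-1,0)$ and at $t=-1$,
\begin{equation}\label{lim}
u_n(x_{j,n}+\cdot,\cdot)\to V^j,\qquad u_n(y_n+\cdot,\cdot)\to0\ \text{ if }\min_j|y_n-x_{j,n}|\to\infty .
\end{equation}

\begin{lem}\label{L3}
For all sufficiently small $\delta>0$ the following holds. Let $u,u'\in\A(\delta)$ have the same centers, and put $w=u(-1)-u'(-1)$. If $\|w\|\le\delta$, and $\|w\|\le2m(w)$ in some $\delta$-frame for $u$, then $w=0$.
\end{lem}

{\bf Proof.} Fix $R$ with $R^\gamma>2C_0^2$. Let $w^+$ be the difference of the zoomed solutions at $t=-1$. Since $u-u'$ solves \eqref{lin} with $b=(u+u')/2$, we have $\|w^+\|\le C_2\|w\|$ with a uniform $C_2\ge1$.

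\emph{One zoom.} We claim that there is $\varepsilon>0$ with the following property. If $u,u'\in\A(\varepsilon)$ have the same centers, $0<\|w\|\le\varepsilon$, and $\|w\|\le2m(w)$ in an $\varepsilon$-frame for $u$, then in every $\varepsilon$-frame for $u_{1/R}$
\begin{equation}\label{cone}
m(w^+)\ge2m(w),\qquad \|w^+\|\le2m(w^+).
\end{equation}
Otherwise take counterexamples with $\varepsilon_n\to0$, and divide $w_n$ and $w_n^+$ by $\|w_n\|$. Along a subsequence the frames converge to some $(V^j)$, and $w_n(x_{j,n}+\cdot)$ converges weakly-$*$ to some $\zeta^j$ with $\|\zeta^j\|\le1$. Both $u_n$ and $u_n'$ have the limits \eqref{lim}. Therefore the new frames converge to $(V^j_{1/R})$, and by (C)
\[
w_n^+(Rx_{j,n}+\cdot)\to M^{V^j}_R\zeta^j
\]
boundedly and locally uniformly. By \eqref{comm}, \eqref{dich} and the continuity properties of the projections,
\begin{gather*}
m(w_n)\to m_0:=\max_j\|\Pi^{V^j}\zeta^j\|\ge\tfrac12,\\
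m(w^+_n)\to m_1:=\max_j\|M^{V^j}_R\Pi^{V^j}\zeta^j\|\ge C_0^{-1}R^{2\gamma}m_0 .
\end{gather*}
In particular $m_1>2m_0$ and $m_1>C_0R^\gamma$.

Choose $y_n$ with $|w_n^+(y_n)|\ge\|w_n^+\|-1/n$, and pass to a further subsequence. If $y_n$ stays at bounded distance from some $Rx_{j,n}$, then
\[
\limsup\|w_n^+\|\le\|M^{V^j}_R\zeta^j\|\le m_1+C_0R^\gamma<2m_1 .
\]
If $y_n$ escapes from all centers, the limiting equation around $y_n$ is the heat equation, and $\limsup\|w_n^+\|\le1/R<2m_1$. So \eqref{cone} holds for large $n$. This contradiction proves the claim.

\emph{Iteration.} Take $\varepsilon'$ from \eqref{equi}, common to all $v^j$, and choose $l\in\mathbb N$ with $2^{1-l}C_1C_2\,\varepsilon\le\varepsilon'$. Let $\delta<C_2^{-l}\varepsilon$, and suppose that the lemma fails for this $\delta$. Denote by $w^{(i)}$ the difference after $i$ zooms.

By \eqref{cone}, $m(w^{(i)})$ at least doubles at each step as long as $\|w^{(i)}\|\le\varepsilon$. So there is a first $i$ with $\|w^{(i)}\|>\varepsilon$. It satisfies $i>l$ and $\|w^{(i)}\|\le C_2\varepsilon$. Hence
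\[
\|w^{(i-l)}\|\le2m(w^{(i-l)})\le2^{1-l}m(w^{(i)})\le\varepsilon' .
\]
After $i-l$ zooms we thus have two solutions in $\A(\delta)$, with the same centers, and a point $y$ such that
\[
\|(u-u')(-1)\|\le\varepsilon',\qquad R^{-l}\,|(u-u')(y,-R^{-2l})|>\varepsilon .
\]
The numbers $\varepsilon,\varepsilon',l$ do not depend on $\delta$. Suppose that this happens for a sequence $\delta\to0$, and translate $y$ to the origin. By \eqref{lim}, a subsequence of the pairs converges either to $(0,0)$ or to a common translate of two elements of one $\Or(v^j)$. The first case contradicts the second inequality above. The second case contradicts \eqref{equi}. \hfill$\blacksquare$

\medskip
We fix $\delta$ as in Lemma \ref{L3}, so small that two more properties hold. First,
\begin{equation}\label{small}
4\delta<\|V(-1)\|\qquad\text{for all }V\in\textstyle\bigcup_j\Or(v^j).
\end{equation}
Second, for all centers with mutual distances at least $1/\delta$ and all $V^j\in\Or(v^j)$, the space
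\[
Z=\Big\{\sum_j\zeta^j(\cdot-x_j):\ \zeta^j\in\operatorname{ran}\Pi^{V^j}\Big\}\subset Y_0
\]
has dimension $d$, and
\begin{equation}\label{Z}
\|w\|\le\tfrac32m(w)\qquad\text{for }w\in Z .
\end{equation}
This is possible for the following reason. The tuples $(V^j,\zeta^j)$ with $\max_j\|\zeta^j\|=1$ form a compact set, and far translates of elements of $Y_0$ tend weakly-$*$ to zero. So both $\|w\|$ and $m(w)$ tend uniformly to $1$ as the centers separate.

\step{3. Closed sets of initial data}
Fix $n\in\mathbb N$, $\rho_0>0$, and closed balls $B_1,\dots,B_N$ with mutual distances at least $\rho_0/\delta$. Let $E$ be the set of $a\in\mathcal H$ for which there are $T\in[2\rho_0^2,n]$ and $x_j\in B_j$ such that the strong solution with datum $a$ exists on $[0,T)$ and satisfies
\begin{equation}\label{E}
\|u(t)\|\le n\quad(0\le t\le T-\rho_0^2),\qquad D(\rho)\le\delta\quad(0<\rho\le\rho_0).
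\end{equation}
Then $\rho_0u(\rho_0\,\cdot,T+\rho_0^2\,\cdot)$ belongs to $\A(\delta)$, with centers $x_j/\rho_0$.

The parameters $p(a)=(T,x_1,\dots,x_N)\in\R^{3N+1}$ are determined by $a$. Indeed, by \eqref{small}, $T$ is the blow-up time. Moreover, for small $\rho$ the function $\rho|u(\cdot,T-\rho^2)|$ exceeds $2\delta$ somewhere within $O(\rho)$ of each $x_j$, and it is less than $2\delta$ at a fixed distance from these points.

The bounds \eqref{E} control $\|u(t)\|$ uniformly on $[0,T-\tau]$ for each $\tau>0$. By continuous dependence, they persist when $a$ and the parameters converge. The parameters range over a compact set. Hence $E$ is closed and $p$ is continuous on $E$.

\step{4. The set $E$ has empty interior}
Suppose that $a$ is an interior point of $E$, with solution $u$, and let $t_0=T-\rho_0^2$. We first show that $\Phi^u(t_0,0)\mathcal H$ is dense in $Y_0$.

The adjoint of \eqref{lin} has the form $-\partial_tz-\Delta z=F$ with $\|F\|_2\le C\|u\|\,\|\nabla z\|_2$. Such an equation has the backward uniqueness property \cite{BT}: a solution which vanishes at the end of its evolution vanishes identically. Hence $\Phi^u(t,0)\mathcal H$ is dense in $L^2_\sigma$ for each $t\le t_0$. Smooth compactly supported divergence-free fields $\zeta$ are dense in $Y_0$, and $\Phi^u(t_0,t)\zeta\to\zeta$ in $Y_0$ as $t\uparrow t_0$. Finally, $\Phi^u(t_0,t)$ is bounded from $L^2_\sigma$ to $Y_0$ for $t<t_0$. These three facts give the density.

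Put $Lh=\rho_0(\Phi^u(t_0,0)h)(\rho_0\,\cdot)$. Choose $(V^j)$ attaining the minimum in $D(\rho_0)$, and define $m$ and $Z$ with this frame and the centers $x_j/\rho_0$. Approximating a basis of $Z$ and using \eqref{Z}, we find a $d$-dimensional subspace $H\subset\mathcal H$ with
\begin{equation}\label{H}
0<\|Lh\|\le\tfrac74m(Lh)\qquad\text{for }h\in H\setminus\{0\}.
\end{equation}
For small $r$ the map $h\mapsto p(a+h)\in\R^{3N+1}$ is continuous on the sphere of radius $r$ in $H$. By \eqref{bad} this sphere has dimension at least $3N+1$. The Borsuk--Ulam theorem gives a point $h_r$ on it with
\[
p(a+h_r)=p(a-h_r).
\]
Rescale the two solutions with data $a\pm h_r$ as in step 3. We obtain $u^\pm\in\A(\delta)$ with the same centers.

As $r\to0$, the common parameters tend to $p(a)$, and both solutions tend to $u$ uniformly up to a time beyond $t_0$. So $(V^j)$ is a $\delta$-frame for $u^+$ when $r$ is small. Since the difference solves \eqref{lin} with the averaged coefficient,
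\[
w:=u^+(-1)-u^-(-1)=2Lh_r+o(r)\qquad\text{in }Y_0 .
\]
Translations are continuous on $Y_0$, and $h_r/r$ lies in a compact set. Thus \eqref{H} gives $0<\|w\|\le\delta$ and $\|w\|\le2m(w)$ for small $r$, where $m$ is now formed with the centers of $u^\pm$. This contradicts Lemma \ref{L3}.

\step{5. Conclusion}
Call a tuple of profiles \emph{bad} if it satisfies \eqref{bad}. To each bad tuple we attach the number $\delta$ of step 2 and the compact sets $\{V(-1):V\in\Or(v^j)\}\subset Y_0$. The compact subsets of $Y_0$ form a separable space in the Hausdorff metric. By Lindel\"of's theorem there is a countable family of bad tuples with the following property. For every bad tuple, some member of the family with the same $N$ is within $\delta/(2N)$ of it in each component, $\delta$ being the number attached to that member.

Suppose that $u_0$ leads to asymptotically DSS blow-up with a bad tuple. Relative to the corresponding member of the family we have $D(\rho)\le\delta$ for all small $\rho$. Hence $u_0$ lies in one of the sets $E$ of that member, with rational $\rho_0$ and rational balls. There are countably many such sets, and each is nowhere dense by steps 3 and 4.

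For $u_0$ outside their union, asymptotically DSS blow-up requires
\[
4N\le d(v^1)+\dots+d(v^N)\le3N+1 .
\]
Therefore $N=1$ and $d(v^1)=4$. \hfill$\blacksquare$

\appendix
\section{Regularity away from the singular set}

\begin{lem}\label{LA}
Let $f\in X$, $u\in\W(f)$ and $\psi=(-\Delta)^{-1}\curl u$. Locally in $(\R^3\times(0,\infty))\setminus\Sigma(u)$ we have
\begin{gather*}
u\in L^\infty_tH^{k+1}_x\cap L^q_tH^{k+2}_x,\qquad \partial_tu\in L^q_tH^k_x,\qquad \pi\in L^\infty_tH^{k+1}_x,\\
\psi\in L^\infty_tH^{k+2}_x\cap L^q_tH^{k+3}_x,\qquad \partial_t\psi\in L^q_tH^{k+1}_x .
\end{gather*}
\end{lem}

{\bf Proof.} We work on a bounded time interval and use Duhamel's formula
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f\,ds-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot(u\otimes u)\,ds .
\]
Away from $t=0$ the first two terms lie in $L^\infty_tH^{k+1}_x\cap L^q_tH^{k+2}_x$, by $q>2$ and maximal regularity.

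Let $z$ be a regular point. Take a space-time cutoff $\zeta$ which equals $1$ near $z$ and on whose support $u$ is bounded. The $j$-th spatial derivatives of the kernel of $e^{t\Delta}\PP\nabla\cdot$ are bounded by $C_j(|x|+\sqrt t)^{-4-j}$. Since $(1-\zeta^2)u\otimes u$ is integrable and vanishes near $z$, its contribution has bounded spatial derivatives of all orders near $z$.

If $\zeta u\in L^\infty_tH^s_x$ for some $s\ge0$, then $\zeta^2u\otimes u\in L^\infty_tH^s_x$, because $\zeta u$ is bounded. The contribution of this term is then in $L^\infty_tH^{s+1/2}_x$. Starting from $s=0$ and shrinking $\zeta$ at each step, we reach $u\in L^\infty_tH^{k+1}_x$ near $z$. Maximal regularity now gives $u\in L^q_tH^{k+2}_x$ near $z$.

Globally $u\otimes u\in L^\infty_tL^1_x\subset L^\infty_tH^{-2}_x$, so $\pi\in L^\infty_tH^{-2}_x$. Interior regularity for $-\Delta\pi=\partial_i\partial_j(u_iu_j)$ gives the assertion on $\pi$, and the equation gives the one on $\partial_tu$. Likewise $\psi\in L^\infty_tL^6_x$, and
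\[
\partial_t\psi=-\curl u-(-\Delta)^{-1}\curl\nabla\cdot(u\otimes u)+(-\Delta)^{-1}\curl f
\]
belongs to $L^\infty_tH^{-2}_x+L^q_tL^6_x$. The remaining assertions follow from interior regularity for $-\Delta\psi=\curl u$ and $-\Delta\partial_t\psi=\curl\partial_tu$. \hfill$\blacksquare$

\end{document}
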